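\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{remark}[dfn]{Remark}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fact}[dfn]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Topological entropy as the optimal exponent in Arnold's problem on the complexity of intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the optimal exponent in Arnold's theorem on the topological complexity of the intersections $f^n(X)\cap Y$. For a smooth map $f$, their Betti, Morse and Pontryagin numbers grow at an exponential rate not exceeding the topological entropy of $f$, unless the intersections come superexponentially close to tangency. In a family of positions of $Y$ the exceptions have Hausdorff codimension at least one. The rate is attained for every smooth diffeomorphism of positive entropy.

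For $C^r$ maps we bound the growth of the Betti numbers by the entropy plus Yomdin's correction term, under the smoothness required by Sard's theorem. The proof uses a bound for the mean total curvature of level sets.

Examples show that neither the correction term nor the smoothness can be lowered.
\end{abstract}

\section{Introduction}

Let $f$ be a diffeomorphism of a closed manifold $M$, and let $X$, $Y$ be closed submanifolds of $M$. This article is about the topology of $f^n(X)\cap Y$ for large $n$. A transversal intersection is a manifold whose dimension $s$ does not depend on $n$, but it may have more and more components and handles.

The question goes back to Arnold. In \cite{Arn90} he showed that for special smooth systems the complexity of the intersection exceeds any prescribed function of $n$ along a subsequence, while generically the Morse and Betti numbers are at most $Ce^{\lambda n}$ for some $\lambda$. Problem 1994-48 in \cite{Arn04} asks for the asymptotic behaviour of the complexity. Among its possible measures it also lists the characteristic numbers and the numbers of generators and relations of the fundamental group.

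For $s=0$ the relevant exponent is known. By the area formula, the number of intersection points averaged over the positions of $Y$ is bounded by a multiple of the volume of $f^n(X)$. Yomdin \cite{Yom87}, see also \cite{Gro87}, proved that for smooth $f$ this volume grows at a rate not exceeding the topological entropy $h(f)$, and Newhouse \cite{New88} proved a converse inequality. A recent use of this argument is the bound for the barcode entropy in \cite{CGG24}.

For $s>0$ volume no longer controls topology. The mean Betti numbers of the level sets of a single map were estimated by Yomdin \cite{Yom85} and, for scalar functions, in \cite{PS07,BPP22}. These estimates involve higher derivatives, and the derivatives of $f^n$ may grow exponentially even when the dynamics is trivial. It is therefore natural to ask what the best $\lambda$ in Arnold's theorem is. To our knowledge this has not been determined for $s>0$, even for maps of zero entropy.

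We prove that the best exponent is $h(f)$. The upper bound covers all the invariants mentioned above and does not require $f$ to be invertible. It holds under an explicit condition on a single $Y$, which fails only on a set of parameters of Hausdorff codimension at least one. For the Betti numbers we also treat maps of finite smoothness. Bounding topology by curvature is an idea of Chern and Lashof \cite{CL57}, averaging over a family is Arnold's, and the iterated reparametrization is Yomdin's. We add an estimate of the Banach indicatrix which controls the curvature in each of Yomdin's charts, and we arrange the charts so that Betti numbers can be summed over them.

\textbf{Preview}. Section \ref{sec:main} contains the statements. In Section \ref{sec:aux} we estimate the curvature and the Betti numbers of the level sets of one map, and construct the charts. In Section \ref{sec:dyn} we apply these tools to iterates and prove the upper bounds. Section \ref{sec:ex} is devoted to lower bounds and examples.

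\section{Main results}\label{sec:main}

Smooth means $C^\infty$, and a closed manifold is compact and without boundary. We fix closed smooth manifolds $M$ and $X$, both embedded in some $\R^N$, and maps $\iota:X\to M$ and $f:M\to M$. We write $k=\dim X$, $f_n=f^n\circ\iota$, and $h=h(f)$ for the topological entropy. For a closed smooth submanifold $Y\subset M$ of codimension $m$, $1\le m\le k$, we put
\[
Z(n)=f_n^{-1}(Y)\subset X,\qquad s=k-m .
\]
If $f_n$ is transversal to $Y$, then $Z(n)$ is a closed manifold of dimension $s$. If $f$ is a diffeomorphism and $\iota$ is an inclusion, then $f_n$ identifies $Z(n)$ with $f^n(X)\cap Y$.

We measure transversality by
\[
\alpha_n=\min\Big\{1,\ \inf_{x\in Z(n)}\sigma_m\big(\Pi\circ Df_n(x)\big)\Big\},
\]
where $\Pi$ is the orthogonal projection onto the normal space of $Y$ in $M$, and $\sigma_m$ is the $m$th largest singular value.

\begin{dfn}\label{def:family}
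Let $T\subset\R^d$ be open. Let $\mathcal Y\subset M\times T$ be a nonempty smooth submanifold of codimension $m$, closed as a subset, whose projections to $M$ and to $T$ are submersions. The submanifolds $Y_t=\{x:(x,t)\in\mathcal Y\}$, $t\in T$, form a \emph{moving family}. We write $Z_t(n)$ and $\alpha_n(t)$ for the objects associated with $Y_t$.
\end{dfn}

Every $Y$ is the member $Y_0$ of a moving family. Indeed, take vector fields $V_1,\dots,V_d$ spanning $TM$ and, for small $t$, move $Y$ by the time-one map of $\sum t_iV_i$.

\begin{dfn}\label{def:complexity}
The \emph{Morse number} of a closed smooth manifold $Z$ is the least number of critical points of a Morse function on $Z$. The \emph{complexity} $|Z|$ is the Morse number plus the sum of the absolute values of all Pontryagin numbers of all orientable components of $Z$.
\end{dfn}

By Morse theory, $|Z|$ also bounds the sum of the Betti numbers over any field, and the numbers of generators and relations needed to present the fundamental groups of the components.

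\begin{theorem}\label{thm:smooth}
Let $f$ and $\iota$ be smooth.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{eq:dioph}
\liminf_{n\to\infty}\frac1n\log\alpha_n>-\infty,
\end{equation}
then
\[
\limsup_{n\to\infty}\frac1n\log|Z(n)|\le h(f).
\]
\item[(ii)] In every moving family, the set of $t\in T\subset\R^d$ for which $Y_t$ violates \eqref{eq:dioph} has Hausdorff dimension at most $d-1$.
\end{enumerate}
\end{theorem}

The proof is given in Sect. \ref{sec:smooth}. The exponent cannot be improved for any diffeomorphism of positive entropy, as we show in Sect. \ref{sec:attained}.

\begin{theorem}\label{thm:attained}
Let $f$ be a smooth diffeomorphism with $h(f)>0$. There are smoothly embedded spheres $X,Y\subset M$ of complementary dimensions such that, for every $Y'$ sufficiently $C^1$-close to $Y$, the number $N_n$ of isolated points of $f^n(X)\cap Y'$ satisfies $\limsup_n\frac1n\log N_n\ge h(f)$.
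\end{theorem}

The two theorems together give the following answer to the question from the Introduction.

\begin{cor}\label{cor:optimal}
For a smooth diffeomorphism $f$, the entropy $h(f)$ is the least $\lambda\ge0$ with the following property: for every closed smooth submanifold $X$ and every moving family,
\[
\limsup_{n\to\infty}\frac1n\log|f^n(X)\cap Y_t|\le\lambda\quad\text{for almost every }t .
\]
In particular, the complexity almost always grows subexponentially if and only if $h(f)=0$.
\end{cor}

We turn to finite smoothness. Fix a field of coefficients. For a locally compact space $Z$ let
\[
b(Z)=\sum_i\dim H^i_c(Z),
\]
where $H_c^*$ is sheaf cohomology with compact supports. For a closed manifold this is the sum of the Betti numbers. Let
\[
R=R(f)=\lim_{n\to\infty}\frac1n\log\max\big\{1,\sup_M\|Df^n\|\big\}.
\]

\begin{theorem}\label{thm:finite}
Let $f$ and $\iota$ be of class $C^r$, where $r\ge s+1$ is an integer. For every moving family and every compact $K\subset T$,
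\begin{equation}\label{eq:finite}
\limsup_{n\to\infty}\frac1n\log\int_K b(Z_t(n))\dd t\le h(f)+\frac kr R(f).
\end{equation}
Moreover, $\limsup_n\frac1n\log b(Z_t(n))\le h(f)+\frac krR(f)$ for almost every $t\in T$.
\end{theorem}

This is proved in Sect. \ref{sec:finite}.

\begin{remark}
The right side of \eqref{eq:finite} is Yomdin's bound for the growth of $k$-dimensional volume. The coefficient $k/r$ is optimal for all $k$, $m$ and $r$ (Fact \ref{fact:correction}), and for $r\le s$ the Betti numbers may be infinite (Fact \ref{fact:threshold}). We do not claim that the sum in \eqref{eq:finite} is attained when both of its terms are positive.
\end{remark}

The last result concerns a single map. For a linear map $A$ between Euclidean spaces, let $J_jA$ be the square root of the sum of the squares of its $j\times j$ minors, with $J_0A=1$.

\begin{dfn}\label{def:tc}
Let $Z$ be an $s$-dimensional $C^2$ submanifold of a Euclidean space. Its Gauss map $\gamma$ assigns to a point the unit tangent $s$-vector, defined up to sign. The \emph{total curvature} of $Z$ is $\TC(Z)=\int_Z J_sD\gamma$. For $s=0$ it is the number of points of $Z$.
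\end{dfn}

\begin{theorem}\label{thm:static}
If $g:(0,1)^k\to\R^m$ is of class $C^{s+1}$, $s=k-m$, and its derivatives of orders $1,\dots,s+1$ are bounded by $A$, then
\[
\int_{\R^m}\TC\big(g^{-1}(y)\big)\dd y\le C(k)A^m .
\]
\end{theorem}

Here and below, critical values are ignored in such integrals. They form a null set by Sard's theorem. Theorem \ref{thm:static} is proved in Sect. \ref{sec:level}.

\section{Notation, definitions and auxiliary results}\label{sec:aux}

\textit{Notation:} We write $I^j=(0,1)^j$, where $I^0$ is a point. For a $C^r$ map $\psi$ we put
\[
[\psi]_r=\max_{1\le i\le r}\sup\|D^i\psi\|,\qquad \|\psi\|_r=\max\{\sup|\psi|,[\psi]_r\}.
\]
By the chain rule there is $\beta_r\ge1$ such that
\begin{equation}\label{eq:chain}
[\phi\circ\psi]_r\le\beta_r[\phi]_r\max\{[\psi]_r,[\psi]_r^r\},
\end{equation}
and only the derivatives of $\phi$ on the image of $\psi$ enter here. To differentiate a map defined on $M$ or $X$, we compose it with the nearest point projection and evaluate the derivatives on the manifold. If $f$ and $\iota$ are smooth, \eqref{eq:chain} shows that $[f_n]_q$ grows at most exponentially in $n$ for each fixed $q$. The constant $C$ may change from line to line, but it never depends on $n$.

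\subsection{Moving families and total curvature}

\begin{lem}\label{lem:local}
Let $(Y_t)$ be a moving family and $t_0\in T$. There are an open cube $B\ni t_0$ and a finite open cover $(U_i)$ of $M$ with the following property. For each $i$ there are a splitting $t=(t',t'')\in\R^m\times\R^{d-m}$ of the coordinates and a smooth compactly supported map $F_i:M\times\R^{d-m}\to\R^m$ such that
\begin{equation}\label{eq:local}
Y_t\cap U_i=\{x\in U_i:F_i(x,t'')=t'\},\qquad t\in B .
\end{equation}
\end{lem}

\noindent{\bf Proof:}
Near $(x_0,t_0)\in\mathcal Y$ write $\mathcal Y=\{G=0\}$, where $G$ is a submersion to $\R^m$. Since $\mathcal Y\to M$ is a submersion, $\partial_tG$ has rank $m$. The implicit function theorem gives \eqref{eq:local} in a product neighbourhood. Near $(x_0,t_0)\notin\mathcal Y$ we take for $F_i$ a constant far from $t_0'$. It remains to shrink the neighbourhoods, multiply by cutoff functions and use the compactness of $M$.
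\hfill$\square$

\medskip
Suppose that $f_n$ is of class $C^{s+1}$. By \eqref{eq:local} and the theorems of Sard and Fubini, $f_n$ is transversal to $Y_t$ for all $t$ in an open set of full measure. On this set $b(Z_t(n))$ is locally constant.

The next lemma is essentially contained in \cite{CL57}.

\begin{lem}\label{lem:CL}
Let $Z\subset\R^N$ be a smooth submanifold of dimension $s<N$. The mean over $e\in S^{N-1}$ of the number of critical points of $\langle e,\cdot\rangle$ on $Z$ is at most $C(N)\TC(Z)$. If $Z$ is a closed manifold, then $|Z|\le C(N)\TC(Z)$.
\end{lem}

\noindent{\bf Proof:}
We may assume $s\ge1$. Let $\mathrm{II}$ be the second fundamental form. By the area formula, the mean is a constant times the integral of $|\det\langle\mathrm{II},\nu\rangle|$ over the unit normal bundle. The vector $D\gamma(v)$ is identified isometrically with $\mathrm{II}(v,\cdot)$, taken with the Hilbert--Schmidt norm. Pairing with a unit normal $\nu$ is a contraction. Hence $|\det\langle\mathrm{II},\nu\rangle|\le J_sD\gamma$, which proves the first claim.

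Almost every $\langle e,\cdot\rangle$ is a Morse function, so the Morse number is at most $C\,\TC(Z)$. Each Pontryagin number is the integral of the pull-back by the Gauss map of a fixed $s$-form on the Grassmannian, so it obeys the same bound on each component.
\hfill$\square$

\subsection{An estimate of the Banach indicatrix}

Let $w$ map a $j$-dimensional cube to $\R^j$. By the area formula, the integral in the next lemma is then the integral of the Banach indicatrix $\#w^{-1}(y)$ against the singular weight $|y|^{j/q-j}$. For $j=1$ the lemma says that $|w|^{1/q}$ has bounded variation, which is known from \cite{CJS83,GG13}. Replacing a map by its Taylor polynomials on small cubes is the method of \cite{Yom83}.

\begin{lem}\label{lem:indicatrix}
Let $0\le j\le k$ and $q\ge1$, and let $w:I^k\to\R^{N'}$ be of class $C^q$. Then
\[
\int_{\{w\ne0\}}J_jDw\;|w|^{j/q-j}\dd x\le C(k,N',q)\,\|w\|_q^{j/q}.
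\]
\end{lem}

\noindent{\bf Proof:}
The case $j=0$ is trivial. For $j\ge1$ we may assume $\|w\|_q=1$ by homogeneity, and estimate each minor separately. The exponent $j/q-j$ is not positive, so we may discard the components of $w$ which do not occur in the minor. (The set where the remaining components vanish and the minor does not is null.) We also fix the variables which do not occur in the minor, and exhaust the open cube by closed ones. It thus suffices to prove
\begin{equation}\label{eq:square}
\int_{\{w\neq0\}}|\det Dw|\,|w|^{j/q-j}\dd x\le C
\quad\text{for } w:[0,1]^j\to\R^j,\ \|w\|_q\le1 .
\end{equation}

Put $C_0=j^{q/2}$ and $L=5C_0$. The sets
\[
E_i=\{L2^{-iq}<|w|\le L2^{q}2^{-iq}\},\qquad i\ge0,
\]
cover $\{w\ne0\}$. Let $\mathcal F_i$ be the family of closed dyadic cubes of side $\rho=2^{-i}$ which meet $E_i$. For $Q=x_0+\rho[0,1]^j\in\mathcal F_i$ set $v(u)=\rho^{-q}w(x_0+\rho u)$. Since $\|D^qv\|\le1$, Taylor's formula gives
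\[
v=P+e,\qquad \deg P<q,\qquad |e|\le C_0,\quad\|De\|\le C_0\quad\text{on }[0,1]^j .
\]

\emph{Step 1: the contribution of one cube.} Where $|v|\le2^qL$ we have $|P|\le L':=2^qL+C_0$. The determinant $\det(DP+De)$ is a signed sum of products of a minor of $DP$ and the complementary minor of $De$. The minors of $De$ are bounded.

Consider an $l\times l$ minor of $DP$ and fix the other $j-l$ variables. The minor is then the Jacobian of a polynomial map $\R^l\to\R^l$. By B\'ezout's theorem, every point has at most $q^l$ preimages at which this Jacobian is nonzero. By the area formula, the integral of its absolute value over $\{|P|\le L'\}$ is at most $q^l(2L')^l$.

Therefore $\int_{\{|v|\le2^qL\}}|\det Dv|\dd u\le C$. Returning to $w$ and using $|w|\ge\rho^q$ on $E_i$, we get
\begin{equation}\label{eq:onecube}
\int_{Q\cap E_i}|\det Dw|\,|w|^{j/q-j}\dd x\le C\rho^{qj}\rho^{j-qj}=C\operatorname{vol}Q .
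\end{equation}

\emph{Step 2: the sum of the volumes.} Since $Q$ meets $E_i$, we have $\max|P|\ge4C_0$. All norms on the polynomials of degree less than $q$ are equivalent, so $\max\|DP\|\le C\max|P|$ on $[0,1]^j$. Hence there is $l_0=l_0(j,q)$ such that $|P|\ge2C_0$ on some dyadic cube of side $2^{-l_0}$. On that cube $|v|\ge1$. In other words, $Q$ contains a closed dyadic cube $Q^*$ of side $2^{-i-l_0}$ on which $|w|\ge2^{-iq}$.

Choose $l_1\ge l_0$ with $L2^q2^{-l_1q}<1$. If $Q'\in\mathcal F_{i'}$ and $i'\ge i+l_1$, then $Q'$ contains a point where $|w|<2^{-iq}$, so $Q'\not\subset Q^*$. As $Q'$ is dyadic and not larger than $Q^*$, their interiors are disjoint. It follows that almost every point lies in at most $l_1$ of the cubes $Q^*$, and
\[
\sum_i\sum_{Q\in\mathcal F_i}\operatorname{vol}Q=2^{jl_0}\sum_i\sum_{Q\in\mathcal F_i}\operatorname{vol}Q^*\le2^{jl_0}l_1 .
\]
Together with \eqref{eq:onecube} this proves \eqref{eq:square}.
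\hfill$\square$

\subsection{Curvature and Betti numbers of level sets}\label{sec:level}

Let $U$ be a smooth $k$-dimensional submanifold of a Euclidean space, and let $g:U\to\R^m$ be of class $C^{s+1}$. Define a measure on $U$ by
\[
\kappa_g(E)=\int_{\R^m}\Big(\int_{g^{-1}(y)\cap E}J_sD\gamma\Big)\dd y,
\]
where $\gamma$ is the Gauss map of $g^{-1}(y)$. By the coarea formula, $\kappa_g$ vanishes on sets of zero $k$-dimensional volume.

Let $\theta:I^k\to U$ be a $C^{s+1}$ embedding. For each set $S$ of $s$ coordinates of the ambient space, let $\theta_S$ consist of the corresponding components of $\theta$, and put
\begin{equation}\label{eq:w}
w_\theta=\big(\det D(g\circ\theta,\theta_S)\big)_S .
\end{equation}
We evaluate these determinants in an orthonormal basis of the tangent space of $U$ whose last $s$ vectors lie in $\ker Dg$. This shows that
\begin{equation}\label{eq:normw}
|w_\theta|=(J_mDg)\circ\theta\cdot J_kD\theta,
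\end{equation}
and that $\gamma\circ\theta=\pm w_\theta/|w_\theta|$ wherever $w_\theta\ne0$.

The derivative of $w/|w|$ is $|w|^{-1}Dw$ followed by an orthogonal projection. Neither projections nor restrictions to subspaces increase $J_s$. The inner integral defining $\kappa_g$ is invariant under reparametrization, so the coarea formula in $I^k$ gives
\begin{equation}\label{eq:kappa}
\kappa_g(\theta(E))\le\int_{E\cap\{w_\theta\ne0\}}J_mD(g\circ\theta)\,\frac{J_sDw_\theta}{|w_\theta|^{s}}\dd u
\end{equation}
for Borel sets $E\subset I^k$. For $s=0$ the fraction is read as $1$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:static}:}
Take $U=I^k$ and let $\theta$ be the identity. Then $w=w_\theta$ satisfies $|w|=J_mDg$ and $\|w\|_s\le CA^m$. For $s=0$ the claim follows at once from \eqref{eq:kappa}. For $s\ge1$, \eqref{eq:kappa} and Lemma \ref{lem:indicatrix} with $j=q=s$ give
\[
\kappa_g(I^k)\le\int_{\{w\ne0\}}J_sDw\,|w|^{1-s}\dd x\le C\|w\|_s\le CA^m .
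\]
\hfill$\square$

\begin{lem}\label{lem:betti}
Let $j\le k$ and let $g:I^j\to\R^m$ be of class $C^{s+1}$. Put $Q_l=[1/l,1-1/l]^j$ for $l\ge3$, and
\[
\hat b(g,y)=\liminf_{l\to\infty}\dim H_*\big(g^{-1}(y)\cap Q_l\big).
\]
Then $b(g^{-1}(y))\le\hat b(g,y)$ for every regular value $y$, and
\[
\int_{\R^m}\hat b(g,y)\dd y\le C(k)[g]_{s+1}^m .
\]
\end{lem}

\noindent{\bf Proof:}
A regular level set is an orientable manifold. By Poincar\'e duality, $b(g^{-1}(y))$ is the dimension of its homology, which is the direct limit of the spaces $H_*(g^{-1}(y)\cap Q_l)$. This proves the first claim.

By Fatou's lemma it remains to bound $\int\dim H_*(g^{-1}(y)\cap Q)\dd y$ for $Q=Q_l$, uniformly in $l$. By Sard's theorem, almost every $y$ is a regular value of the restriction of $g$ to each open face $F$ of $Q$, the interior included. For faces of dimension less than $m$ this means that $y$ is not attained.

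For such $y$ the set $Z=g^{-1}(y)\cap Q$ is a compact manifold with corners, whose topological type is stable under $C^1$-small changes of $g$ and small changes of $y$. In particular $\hat b$ is measurable, also jointly with any smooth parameter on which $g$ depends. Mollifying $g$ and using Fatou's lemma again, we may assume that $g$ is smooth near $Q$.

Almost every linear function is a Morse function on $Z$ in the stratified sense. On a manifold with corners, passing a critical point on a stratum adds at most one cell to the homotopy type of the sublevel set, see \cite{GM88}. Averaging over the linear functions and using Lemma \ref{lem:CL}, we obtain
\[
\dim H_*(Z)\le C\sum_F\TC\big(g^{-1}(y)\cap F\big).
\]
Now apply Theorem \ref{thm:static} on each face of dimension at least $m$. Rescaling the face to a unit cube preserves $\TC$ and does not increase $[g]_{s+1}$.
\hfill$\square$

\subsection{Dissections}

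Volume can be summed over any cover, but Betti numbers cannot. We therefore use covers of a special kind. The integer $r\ge1$ is fixed in this subsection.

\begin{dfn}\label{def:dissection}
A \emph{dissection} of a locally closed subset $A$ of a Euclidean space is a finite family $\Theta$ of $C^r$ embeddings $\theta:I^{j}\to A$, called \emph{charts}, with $j$ depending on $\theta$, whose images cover $A$ and which satisfy
\begin{equation}\label{eq:dissection}
b(Z)\le\sum_{\theta\in\Theta}b\big(\theta^{-1}(Z)\big)\quad\text{for every relatively closed }Z\subset A .
\end{equation}
\end{dfn}

We will use three operations.
\begin{itemize}
\item \emph{Union.} If $A'$ is relatively closed in $A$, then dissections of $A'$ and $A\setminus A'$ together form a dissection of $A$. This follows from the exact sequence
\[
H^i_c(Z\setminus A')\to H^i_c(Z)\to H^i_c(Z\cap A').
\]
\item \emph{Refinement.} A chart $\theta$ may be replaced by the charts $\theta\circ\theta'$, where $\theta'$ runs over a dissection of its domain.
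\item \emph{Cutting.} The $(2l-1)^j$ open faces of the grid of mesh $1/l$ which lie in $I^j$, parametrized affinely, dissect $I^j$. Refinement by this dissection divides bounds on derivatives of order $i$ by $l^i$.
\end{itemize}

A semialgebraic set has \emph{degree at most $D$} if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. The degree of a map is that of its graph. We need the Yomdin--Gromov algebraic lemma in the form with disjoint charts. It appears in \cite[3.3]{Gro87}, and a complete proof for definable families is given in \cite{KPV19}.

\begin{theorem}[Yomdin--Gromov]\label{thm:YG}
For all $r,N',D$ there is $\nu$ with the following property. Every compact semialgebraic set $S\subset[0,1]^{N'}$ of pure dimension $j\ge1$ and degree at most $D$ is the union of the images of at most $\nu$ continuous semialgebraic maps $\phi_i:[0,1]^j\to S$ of degree at most $\nu$. Their restrictions to $I^j$ are $C^r$ embeddings with pairwise disjoint images and with $[\phi_i]_r\le\nu$.
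\end{theorem}

\begin{lem}\label{lem:algebraic}
Every locally closed semialgebraic set $A\subset[0,1]^{N'}$ of degree at most $D$ has a dissection into at most $\nu'$ charts $\phi$ with $[\phi]_r\le\nu'$, where $\nu'=\nu'(r,N',D)$.
\end{lem}

\noindent{\bf Proof:}
We use induction on $\dim A$. Triangulate $[0,1]^{N'}$ semialgebraically and compatibly with $A$. The number and the degrees of the simplices can be bounded in terms of $N'$ and $D$ \cite[Chapter 5]{BPR06}. Taking unions along the skeleta, we see that it suffices to dissect each open simplex $S\subset A$. This is trivial if $\dim S=0$.

Let $j=\dim S\ge1$ and apply Theorem \ref{thm:YG} to the closure of $S$, a topological $j$-ball with interior $S$. By invariance of domain, the disjoint sets $\phi_i(I^j)$ are open subsets of $S$. The maps $\phi_i|_{I^j}$ dissect their union. The rest of $S$ is relatively closed, has bounded degree, and lies in $\bigcup_i\phi_i(\partial[0,1]^j)$. Its dimension is thus less than $j$, and the induction hypothesis applies.
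\hfill$\square$

\begin{lem}\label{lem:step}
Let $j\le k$ and let $\psi:I^j\to\R^N$ satisfy $[\psi]_r\le L$, where $L\ge1$. There is a dissection of $I^j$ whose charts satisfy
\[
[\theta]_r\le1/\beta_r,\qquad[\psi\circ\theta]_r\le1,
\]
and such that each unit ball of $\R^N$ meets the image of $\psi\circ\theta$ for at most $C_1L^{k/r}$ charts. The constant $C_1$ depends only on $k$, $N$ and $r$.
\end{lem}

\noindent{\bf Proof:}
Cut $I^j$ with $l=\lceil L^{1/r}\rceil$. This gives at most $CL^{k/r}$ charts, and in each of them $\psi$ becomes a map $\psi_1$ with $\|D^r\psi_1\|\le1$. Write $\psi_1=P+e$, where $P$ is a Taylor polynomial of degree less than $r$ and $\|e\|_r\le C$.

The image of $P$ meets finitely many open faces $F$ of the unit grid of $\R^N$. The preimages of the skeleta are relatively closed, so it suffices to dissect each $P^{-1}(F)$. The graph of $P$ over $P^{-1}(F)$ is locally closed, has bounded degree, and lies in a translate of a unit cube. Lemma \ref{lem:algebraic} gives a dissection of it into at most $C$ charts, of the form $(\theta,P\circ\theta)$.

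The maps $\theta$ dissect $P^{-1}(F)$, and $[\theta]_r+[P\circ\theta]_r\le C$. By \eqref{eq:chain} we also have $[e\circ\theta]_r\le C$. Cutting once more, with a bounded $l$, gives the required bounds on the derivatives.

Finally, for the charts coming from $F$, the image of $\psi_1\circ\theta$ lies within distance $C$ of $F$. For a given unit ball and a given $\psi_1$, only boundedly many faces $F$ can therefore contribute.
\hfill$\square$

\section{Intersections of iterated submanifolds}\label{sec:dyn}

\subsection{Dissections adapted to the iterates}

The following is Yomdin's induction \cite{Yom87,Gro87}, carried out with dissections in place of covers.

\begin{lem}\label{lem:iterate}
Let $f$ and $\iota$ be of class $C^r$, and let $\eta,\delta>0$. For every $n$ there is a dissection of $X$ into at most
\[
C\exp\big(n(h+kR/r+\eta)\big)
\]
charts, each satisfying $[\theta]_r\le\delta$ and $[f_n\circ\theta]_r\le\delta$.
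\end{lem}

\noindent{\bf Proof:}
Put $L_p=\max\{1,\sup\|Df^p\|\}$ and fix $p$ so large that
\begin{equation}\label{eq:choicep}
\Gamma:=C_1(\beta_rL_p)^{k/r}\le\exp\big(p(kR/r+\eta/2)\big).
\end{equation}
The derivative of order $i$ of $G(x)=\eps^{-1}f^p(\eps x)$ is $\eps^{i-1}D^if^p(\eps x)$. We fix $\eps>0$ so small that $[G]_r\le L_p$ on $\eps^{-1}M$.

We construct dissections $\Theta_i$ of $X$ such that
\begin{equation}\label{eq:induction}
[\theta]_r\le1,\qquad[\eps^{-1}f_{pi}\circ\theta]_r\le1\qquad\text{for }\theta\in\Theta_i .
\end{equation}
To obtain $\Theta_0$, take a smooth triangulation of $X$. Parametrize its open simplices using the diffeomorphism
\[
u\mapsto(u_1,u_1u_2,\dots,u_1\cdots u_j)
\]
of $I^j$ onto $\{1>v_1>\dots>v_j>0\}$, and cut finely enough.

If $\theta\in\Theta_i$, then $\psi=\eps^{-1}f_{p(i+1)}\circ\theta$ satisfies $[\psi]_r\le\beta_rL_p$ by \eqref{eq:chain}. We refine $\theta$ by the dissection which Lemma \ref{lem:step} gives for $\psi$. This defines $\Theta_{i+1}$, and \eqref{eq:induction} is preserved.

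We now count the charts. By the definition of entropy there is a set $\Sigma\subset M$ of at most $Ce^{pi(h+\eta/2)}$ points such that every orbit stays $\eps$-close up to time $pi$ to the orbit of some $z\in\Sigma$. A chart $\theta_i\in\Theta_i$ has ancestors $\theta_l\in\Theta_l$ for $l\le i$. Choose $x$ in its image, and choose $z\in\Sigma$ for the orbit of $\iota(x)$.

For $1\le l\le i$, the image of $\eps^{-1}f_{pl}\circ\theta_l$ meets the unit ball about $\eps^{-1}f^{pl}(z)$. Given $z$ and $\theta_{l-1}$, this leaves at most $\Gamma$ choices for $\theta_l$. By \eqref{eq:choicep},
\[
\#\Theta_i\le\#\Theta_0\cdot\#\Sigma\cdot\Gamma^i\le C\exp\big(pi(h+kR/r+\eta)\big).
\]

If $pi\le n<p(i+1)$, then $[f_n\circ\theta]_r\le C$ for $\theta\in\Theta_i$. A last cutting, with a mesh independent of $n$, completes the proof.
\hfill$\square$

\subsection{Maps of finite smoothness}\label{sec:finite}

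\noindent{\bf Proof of Theorem \ref{thm:finite}:}
It suffices to bound the integral over a cube $B$ from Lemma \ref{lem:local}. Fix $\eta>0$ and take the dissection $\Theta$ from Lemma \ref{lem:iterate}. By the Lebesgue number lemma we can choose $\delta\le1$, independently of $n$, so that the image of each $f_n\circ\theta$ lies in some $U_i$. For $t\in B$ we then have
\[
\theta^{-1}(Z_t(n))=g_{\theta,t''}^{-1}(t'),\qquad g_{\theta,t''}=F_i(f_n\circ\theta(\cdot),t''),
\]
where the splitting of $t$ is the one attached to $U_i$. Moreover $[g_{\theta,t''}]_r\le C$, uniformly in $n$, $\theta$ and $t''$.

Since $r\ge s+1$, for almost every $t$ the value $t'$ is regular for all these maps. By \eqref{eq:dissection} and Lemma \ref{lem:betti}, integrating first in $t'$,
\[
\int_Bb(Z_t(n))\dd t\le\sum_{\theta\in\Theta}\int_B\hat b(g_{\theta,t''},t')\dd t\le C\,\#\Theta\le Ce^{n(h+kR/r+\eta)} .
\]
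This proves \eqref{eq:finite}. It also shows that $\sum_ne^{-n(h+kR/r+2\eta)}b(Z_t(n))$ is integrable over $B$, hence finite almost everywhere. Letting $\eta\to0$ along a sequence gives the second claim.
\hfill$\square$

\subsection{Smooth maps}\label{sec:smooth}

For smooth maps we can bound the total curvature itself, even when it is averaged over an exponentially small set of parameters.

\begin{lem}\label{lem:average}
Let $f$ and $\iota$ be smooth, let $(Y_t)$ be a moving family with $0\in T$, and let $a,\eta>0$. Put $B_n=[-e^{-an},e^{-an}]^d$. For all large $n$,
\[
\frac1{\operatorname{vol}B_n}\int_{B_n}\TC(Z_t(n))\dd t\le e^{n(h+\eta)} .
\]
\end{lem}

\noindent{\bf Proof:}
Apply Lemma \ref{lem:local} with $t_0=0$. The manifold $Z_t(n)$ is covered by open pieces of level sets of the finitely many maps
\[
g=e^{an}F_i(f_n(\cdot),t''):X\to\R^m .
\]
Substituting $y=e^{an}t'$, we see that it suffices to prove
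\begin{equation}\label{eq:goal}
\kappa_g\big(g^{-1}([-1,1]^m)\big)\le Ce^{n(h+\eta/2)}
\end{equation}
uniformly in $i$ and $t''$. Put $\nu(E)=\int_EJ_mDg$ for $E\subset X$.

\emph{Step 1: a crude bound.} Cover $X$ by the images of finitely many fixed smooth embeddings $\chi:[0,1]^k\to X$. Let $W=w_\chi$ be given by \eqref{eq:w}. There is $A>0$ such that $\|W\|_{s+1}\le e^{An}$ for all $n\ge1$. By \eqref{eq:normw} we have $J_mD(g\circ\chi)\le C|W|$, so the integrand in \eqref{eq:kappa} is at most $CJ_sDW\,|W|^{1-s}$.

Let $\tau=e^{-A(s+1)n}$. By Lemma \ref{lem:indicatrix} with $j=s$ and $q=s+1$, its integral over $\{|W|\le\tau\}$ is at most $C\tau^{1/(s+1)}e^{An}=C$. On $\{|W|>\tau\}$ the integrand is at most $Ce^{Asn}\tau^{-s}|W|$. Using \eqref{eq:normw} again, we obtain
\begin{equation}\label{eq:crude}
\kappa_g(E)\le C+Ce^{A'n}\nu(E),\qquad A'=As(s+2),
\end{equation}
for every Borel set $E\subset X$.

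\emph{Step 2: the charts.} Fix an integer $r\ge s+2$, to be chosen below. Take the dissection from Lemma \ref{lem:iterate} with $\delta=1$ and with $\eta/4$ in place of $\eta$. Its charts satisfy $[g\circ\theta]_r\le Ce^{an}$. Refine each of them using Lemma \ref{lem:step} for $\psi=g\circ\theta$, and keep only those new charts whose image meets $g^{-1}([-1,1]^m)$. We obtain a cover of this set by at most
\begin{equation}\label{eq:number}
C\exp\big(n(h+\eta/4+k(R+a)/r)\big)
\end{equation}
charts, with $[\theta]_r\le1$ and $[g\circ\theta]_r\le1$. Charts of dimension less than $k$ carry no $\kappa_g$-measure.

\emph{Step 3: the curvature in one chart.} Let $\theta$ be one of the $k$-dimensional charts. Then $w=w_\theta$ satisfies $\|w\|_{r-1}\le C$. Put $\eps=e^{-A'n}$.

By \eqref{eq:normw} we have $\nu(\theta(\{|w|<\eps\}))\le\eps$. Hence \eqref{eq:crude} gives
\[
\kappa_g(\theta(\{|w|<\eps\}))\le C .
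\]
On the rest of the chart we use \eqref{eq:kappa} and Lemma \ref{lem:indicatrix} with $j=s$ and $q=r-1$:
\[
\kappa_g(\theta(\{|w|\ge\eps\}))\le C\eps^{-s/q}\int_{\{w\ne0\}}J_sDw\,|w|^{s/q-s}\dd u\le Ce^{A'sn/(r-1)} .
\]
Multiplying by \eqref{eq:number}, we bound the left side of \eqref{eq:goal} by
\[
C\exp\Big(n\Big(h+\frac\eta4+\frac{k(R+a)}r+\frac{A's}{r-1}\Big)\Big).
\]
The number $A'$ does not depend on $r$, so \eqref{eq:goal} follows if $r$ is large enough.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:smooth}(i):}
Include $Y=Y_0$ in a moving family. By \eqref{eq:dioph} there is $a_0>0$ with $\alpha_n\ge e^{-a_0n}$ for large $n$. We show that $Z(n)$ persists in $Z_t(n)$ when $t$ is exponentially small.

Extend the normal projection of $Y_t$ from $\mathcal Y$ to a smooth matrix function $\Pi(x,t)$ on $M\times T$. For some $A>0$ the function
\[
\sigma(x,t)=\sigma_m\big(\Pi(f_n(x),t)\circ Df_n(x)\big)
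\]
is $e^{An}$-Lipschitz for $x\in X$ and $t$ near $0$. Put $\rho=e^{-(a_0+A+1)n}$ and $a=2a_0+A+2$. Let $V$ be the open $\rho$-neighbourhood of $Z(n)$ in $X$, and let $B_n$ be as in Lemma \ref{lem:average}. For large $n$ we have $\sigma\ge\frac12e^{-a_0n}$ on $V\times B_n$.

Fix $t\in B_n$. The set
\[
\{(x,\tau)\in V\times[0,1]:f_n(x)\in Y_{\tau t}\}
\]
is then a manifold on which $\tau$ is a submersion. Lift $\partial/\partial\tau$ to the vector field orthogonal to the fibres. Its $X$-component is the solution of least norm of the linearized incidence condition, so its norm is at most $C|t|e^{a_0n}$. This is less than $\rho/2$ for large $n$.

The trajectories starting on $Z(n)\times\{0\}$ therefore stay over a compact part of $V$ and reach $\tau=1$. The flow maps $Z(n)$ diffeomorphically onto a compact open subset of $Z_t(n)$.

By Lemma \ref{lem:average} we can choose $t\in B_n$ such that $f_n$ is transversal to $Y_t$ and $\TC(Z_t(n))\le e^{n(h+\eta)}$. Complexity is additive over components, so Lemma \ref{lem:CL} gives
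\[
|Z(n)|\le|Z_t(n)|\le Ce^{n(h+\eta)} .
\]
As $\eta>0$ is arbitrary, the claim follows.
\hfill$\square$

\medskip
For the second part we use a special case of Yomdin's quantitative Sard theorem \cite{Yom83}. Let $G$ be a $C^r$ map from the unit ball of $\R^j$ to $\R^d$, $j\ge d$, with $[G]_r\le L$, and let $0<\alpha\le1\le L$. Then the image under $G$ of $\{\sigma_d(DG)\le\alpha\}$ can be covered by
\begin{equation}\label{eq:sard}
C(j,d,r)\,(L/\alpha)^{d-1+j/r}
\end{equation}
balls of radius $\alpha$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:smooth}(ii):}
It suffices to consider $t$ in a cube $B$ from Lemma \ref{lem:local}. Let $a>0$ and suppose that $\alpha_n(t)<e^{-an}$. Take $x\in Z_t(n)$ at which the minimum is attained, and $i$ with $f_n(x)\in U_i$. Put $g(x,t'')=F_i(f_n(x),t'')$.

The differential of $F_i(\cdot,t'')$ vanishes on the tangent space of $Y_t$. Hence there is a unit covector $\xi$ with $|\xi\,\partial_xg|\le Ce^{-an}$. Consider the map $G(x,t'')=(g(x,t''),t'')$, which sends our point to $t$. Its differential pulls the covector $(\xi,-\xi\,\partial_{t''}g)$, of norm at least $1$, back to $(\xi\,\partial_xg,0)$. Thus $\sigma_d(DG)\le Ce^{-an}$ at this point.

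Fix $r$. In finitely many fixed coordinate balls we have $[G]_r\le e^{A_rn}$. Put $D=d-1+(k+d)/r$. By \eqref{eq:sard}, for large $n$ the set $\{t\in B:\alpha_n(t)<e^{-an}\}$ is covered by $Ce^{(A_r+a)Dn}$ balls of radius $Ce^{-an}$. The parameters which belong to infinitely many of these sets therefore form a set of Hausdorff dimension at most $D(1+A_r/a)$.

For every $a$ this set contains all $t\in B$ violating \eqref{eq:dioph}. It remains to let $a\to\infty$ and then $r\to\infty$.
\hfill$\square$

\section{Examples and related results}\label{sec:ex}

\subsection{Diffeomorphisms of positive entropy}\label{sec:attained}

As in Newhouse's lower bound for volume growth \cite{New88}, we use the unstable manifolds of an invariant measure.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:attained}:}
By \cite{New89} there is an ergodic invariant probability measure $\mu$ of entropy $h$. Its unstable manifolds $W^u(x)$ are smooth \cite{Rue79}. By Ruelle's inequality for $f$ and $f^{-1}$, their dimension $u$ satisfies $0<u<\dim M$.

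By \cite{LS82} and \cite[Section 3.1 and Corollary 5.3]{LY85}, there is a measurable partition $\xi$, with conditional measures $\mu_x$, which has the following properties for almost every $x$. The atom $\xi(x)$ contains a neighbourhood of $x$ in $W^u(x)$ and lies in a compact embedded disc of $W^u(x)$. Further, $f^{-1}(\xi(fx))\subset\xi(x)$, and the function $-\log\mu_x(f^{-1}(\xi(fx)))$ has integral $h$. Birkhoff's theorem for this function gives
\begin{equation}\label{eq:smb}
-\frac1n\log\mu_x\big(f^{-n}(\xi(f^nx))\big)\to h\qquad\text{for almost every }x .
\end{equation}

By Lusin's theorem there is a compact set $\Lambda_0$ of positive measure such that, for $z\in\Lambda_0$, the atom $\xi(z)$ contains an unstable disc $D(z)$ of fixed radius centred at $z$, which depends continuously on $z$ in the $C^1$ topology. Let $z_0$ belong to the support of $\mu|_{\Lambda_0}$. Let $Y$ be a small embedded sphere of codimension $u$ which meets $D(z_0)$ transversally at $z_0$. There is a neighbourhood $\Lambda$ of $z_0$ in $\Lambda_0$ such that every $Y'$ sufficiently $C^1$-close to $Y$ has a transversal intersection with the interior of every $D(z)$, $z\in\Lambda$. Note that $\mu(\Lambda)>0$.

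Choose a typical point $x$. Then $\mu_x$-almost every $z$ has the properties listed above along its orbit, satisfies $\mu_z=\mu_x$ and \eqref{eq:smb}, and visits $\Lambda$ with frequency $\mu(\Lambda)$. A compact embedded disc of positive codimension lies in an embedded sphere of the same dimension, as one sees in a tubular neighbourhood. Let $X\supset\xi(x)$ be such a $u$-sphere.

For infinitely many $n$ we have $\mu_x(f^{-n}\Lambda)\ge\mu(\Lambda)/2$. Fix $\eta>0$. For large $n$ of this kind, \eqref{eq:smb} shows that the points $z$ with
\[
f^nz\in\Lambda\quad\text{and}\quad\mu_x\big(f^{-n}(\xi(f^nz))\big)\le e^{-n(h-\eta)}
\]
have $\mu_x$-measure at least $\mu(\Lambda)/4$. They therefore occupy at least $\frac14\mu(\Lambda)e^{n(h-\eta)}$ different sets $f^{-n}(\xi(f^nz))\subset\xi(x)$. Thus $f^n(X)$ contains this many disjoint discs $D(f^nz)$, and each of them contains an isolated point of $f^n(X)\cap Y'$.
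\hfill$\square$

\begin{remark}
Passing to $f\times\mathrm{id}$ on $M\times S^s$, with $X\times S^s$ and $Y_t\times S^s$, we see that the exponent in Theorem \ref{thm:smooth} is attained for intersections of every dimension $s\ge1$ as well.
\end{remark}

\subsection{The correction term}

In the remaining examples $\T=\R/\mathbb Z$, $M=\T^k\times\T^m$, $X=\T^k$ and $Y_t=\T^k\times\{t\}$. The map $\iota(x)=(x,g(x))$ parametrizes a graph. The first example adapts the oscillating examples for volume growth in \cite{Yom87}.

\begin{fact}\label{fact:correction}
For all $k\ge m\ge1$ and $r\ge1$ there are a smooth diffeomorphism $f$ with $h(f)=0$ and $R(f)>0$, and a $C^r$ embedding $\iota$, such that
\[
\liminf_{n\to\infty}\frac1n\log b(Z_t(n))\ge\frac krR(f)
\]
for all $t$ in a nonempty open set.
\end{fact}

\noindent{\bf Proof:}
Let $\varphi$ be a smooth circle diffeomorphism with $\varphi(y)=2y$ for $|y|\le\eps$ and $0<\varphi'\le2$. Put $f=\mathrm{id}\times\varphi\times\dots\times\varphi$. Then $h(f)=0$, $R(f)=\log2$, and $Z_t(n)=\{g=2^{-n}t\}$ for $t\in(0,\eps)^m$.

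Let $\psi:\R^k\to\R^m$ be smooth and supported in $I^k$, with image containing $(0,\eps)^m$. For all large $n$ choose pairwise disjoint cubes $Q_n\subset\T^k$ of side $n^{-2}$. In $Q_n$ place $\lfloor n^{-2}/\rho_n\rfloor^k$ nonoverlapping cubes of side $\rho_n=(n2^{-n})^{1/r}$. On each of these small cubes, with corner $x_0$, put
\[
g(x)=2^{-n}\psi\big((x-x_0)/\rho_n\big),
\]
and put $g=0$ elsewhere. The $C^r$ norm of $g$ on $Q_n$ is $O(1/n)$, so $g$ is of class $C^r$.

The set $Z_t(n)$ meets each small cube in $Q_n$ and misses its boundary. Hence $b(Z_t(n))\ge\lfloor n^{-2}/\rho_n\rfloor^k=2^{kn/r+o(n)}$.
\hfill$\square$

\subsection{Smoothness below the Sard threshold}

The last example is a variant of the classical self-similar counterexamples to Sard's theorem, which go back to Whitney \cite{Whi35}.

\begin{fact}\label{fact:threshold}
For every $s\ge1$ there is a $C^s$ embedding $\iota$ such that, with $f=\mathrm{id}$, we have $b(Z_t(n))=\infty$ for all $n$ and almost every $t\in(0,1)^m$.
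\end{fact}

\noindent{\bf Proof:}
For small $\rho$ the cube $I^{s+1}$ contains disjoint closed cubes $Q_0,\dots,Q_q$ of side $3\rho$, with $q\rho^s>1$. Let $S_i$ be the homothety of $[0,1]^{s+1}$ onto the middle cube of side $\rho$ in $Q_i$. Let $\psi$ be a smooth function supported in the interiors of the $Q_i$ and equal to $i/q$ on the $i$th middle cube. Put
\[
G=\sum_\omega q^{-|\omega|}\,\psi\circ S_\omega^{-1},
\]
where $\omega$ runs over all finite words in $0,\dots,q-1$, the empty word included, and $S_\omega=S_{\omega_1}\circ\dots\circ S_{\omega_{|\omega|}}$. Terms with words of equal length have disjoint supports, and $q\rho^s>1$. The series therefore converges in $C^s$.

Let $c_\omega=\sum_l\omega_lq^{-l}$. The function $G$ equals $c_\omega$ on the boundary of $S_\omega(Q_q)$ and $c_\omega+q^{-|\omega|}$ at its centre. These cubes are pairwise disjoint. If $y\in(0,1)$ is irrational and $\omega$ is an initial segment of its expansion in base $q$, then $\{G=y\}$ meets $S_\omega(Q_q)$ and misses its boundary. So $\{G=y\}$ has infinitely many disjoint nonempty compact open subsets.

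It remains to take $g(x',x'')=(x',G(x''))$ on $\T^{m-1}\times\T^{s+1}$.
\hfill$\square$

\end{document}
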